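\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Coalescence and the spectral gap]{Multispecies totally asymmetric
processes on a ring:\\ Coalescence and the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
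\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the relaxation of the $n$-species totally asymmetric zero range
process ($n$-TAZRP) and of its sister model, the $n$-TASEP, on a ring of $L$
sites. We prove that two one-species systems with $k$ particles, driven by the
same clocks, coalesce at a rate asymptotic to
$\gamma_*\sqrt{k(L\pm k)}\,L^{-5/2}$. The constant $\gamma_*\approx9.80$ is
common to the two models and is given by two explicit equations. This rate
bounds the spectral gap of every multispecies sector from below, and the bound
is asymptotically attained in a class of sectors that includes those with two
second class particles. For the half filled TASEP we prove that it lies strictly
below the one-species gap. This disproves the conjecture of Arita, Kuniba, Sakai
and Sawabe that the slowest mode of a multispecies system is always inherited
from a one-species system.

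\section{Introduction}

Systems in which several species of particles hop in one direction on a ring are
basic examples of exactly solvable nonequilibrium dynamics. This article deals
with two of them: the $n$-species totally asymmetric zero range process
($n$-TAZRP) of Kuniba, Maruyama and Okado \cite{KMO2}, and the $n$-species
totally asymmetric simple exclusion process ($n$-TASEP). Their steady states are
known from multiline constructions \cite{FM,KMO1,KMO2}. We ask how fast the
steady state is reached, that is, we ask for the spectral gap of the Markov
matrix.

For the one-species TASEP with $k$ particles on $L$ sites, Bethe ansatz
calculations \cite{GS,GM,P} give the gap
$13.018\ldots\sqrt{k(L-k)}\,L^{-5/2}$ for large $L$. The mixing time is known to
have the reciprocal order \cite{SS}. The spectrum of a multispecies sector
contains the spectra of the one-species sectors obtained by merging species.
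Arita, Kuniba, Sakai and Sawabe \cite{AKSS} conjectured for the multispecies
exclusion process that one of these inherited eigenvalues always gives the gap;
see also \cite{W}. For symmetric hopping the corresponding statement is a theorem
\cite{CLR}. We show that it fails for totally asymmetric hopping, and we find the
rate that takes its place. Put $\epsilon=-1$ for the TAZRP, $\epsilon=1$ for the
TASEP, and
\[
\omega(L,k)=\sqrt{k(L-\epsilon k)}\;L^{-5/2}.
\]
The results and their background are as follows.

(i) Run two one-species systems with $k$ particles with the same clocks. The
probability that they still differ decays in time with an exponential rate
$\gamma(L,k)$. Our main result, Theorem \ref{th:main}, states that
\[
\gamma(L,k)=(\gamma_*+o(1))\,\omega(L,k)
\]
for large systems of either model at any density. The constant
$\gamma_*\approx 9.80$ is defined in Section \ref{ss:const}. Coalescence on a
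cylinder has been studied numerically for directed polymers \cite{BDS}. We expect,
but do not prove, that $\gamma_*$ also governs the coalescence of geodesics in the
periodic directed landscape \cite{ACS}.

(ii) Let $\ell_a$ be the number of particles of species at least $a$. For any
number of species, the gap is at least $(\gamma_*+o(1))\min_a\omega(L,\ell_a)$.
Equality holds when a minimizing $\ell_a$ differs from another $\ell_b$ by two.
This is the second half of Theorem \ref{th:main}. In the remaining sectors we
obtain only the lower bound.

(iii) The slow mode responsible for the equality is not inherited. For the half
filled $2$-TASEP with two second class particles, we prove that the gap is smaller
by a definite factor than the gaps of both one-species projections (Theorem
\ref{th:counter}). The mechanism is easy to describe. In the steady state two
second class particles form a bound pair \cite{DJLS}. If they start far apart,
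the system remembers this until they meet, and waiting for them to meet is the
coalescence problem in (i).

(iv) The proof starts from a nested Bethe ansatz of the kind used for defect
particles in \cite{DE,C}. The contour integrals and the continuation to a second
branch follow the treatment of current fluctuations in \cite{DL,DA}. The main
difficulty is to prove that a particular Bethe solution gives the leading
eigenvalue. We do this by joining it, through twisted models with positive rates,
to a model whose eigenvector is visibly positive.

Section \ref{sec:model} defines the models and reduces the problem to a process
with two defects. Section \ref{sec:bethe} constructs its eigenfunctions. Section
\ref{sec:limit} solves the Bethe equations for large systems and introduces
$\gamma_*$. Section \ref{sec:PF} identifies the leading eigenvalue and proves the
main result. Section \ref{sec:one} makes the comparison with one species.

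We write $\theta(\cdot)$ for the function equal to $1$ on true statements and to
$0$ on false ones. All decimal bounds used in the proofs concern explicit
expressions that can be checked with a calculator.

\section{$n$-TAZRP and $n$-TASEP}\label{sec:model}

\subsection{Definitions}
Fix $L\ge3$ and a sector ${\bf m}=(m_1,\dots,m_n)\in(\Z_{\ge1})^n$, where $m_a$ is
the number of particles of species $a$. Set $\ell_a=m_a+\dots+m_n$. Both models
live on $\Z_L$ and are driven by independent Poisson clocks of rate one.

In the $n$-TAZRP there is a clock for each $(i,j)\in\Z_L\times\Z_{\ge0}$. If it
rings while site $i$ holds more than $j$ particles, then $j$ of them, with the
largest species, stay and the others move to $i-1$.

In the $n$-TASEP we assume $\ell_1<L$. Each site holds one entry from
$\{0,1,\dots,n\}$, where $0$ is a hole. When the clock of site $i$ rings, the
entries at $i$ and $i+1$ are exchanged if the former is larger.

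Generators act on functions of the configuration. We set
$\gap({\bf m})=\min(-\re E)$, taken over the nonzero eigenvalues $E$. By the
\emph{large system limit} for $(L,k)$ we mean $k,L\to\infty$ for the TAZRP and
$k,L-k\to\infty$ for the TASEP.

If we merge neighboring species or erase the smallest one, we get a process of the
same kind, driven by the same clocks, whose numbers $\ell_a$ form a subset of the
original ones. Its spectrum is contained in the original spectrum. In particular
the particles of species at least $a$ form a one-species process with $\ell_a$
particles. These $n$ projections together determine the configuration.

\subsection{Pair process}
Consider the sector $(2,k-1)$ with $k\ge2$. It has $N=k+1$ particles, and we call
the two of species $1$ \emph{defects}. We use two versions, labeled by
$\kappa\in\{0,1\}$. For $\kappa=1$ we take the two-species process itself. For
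$\kappa=0$ the process is killed when one defect hops onto the site of the other
(TAZRP), or when the clock of site $i$ rings while $i$ and $i+1$ both hold defects
(TASEP). Let $H_\kappa$ be the generator.

The matrix $H_0$ is irreducible. For the TASEP it has the same off-diagonal entries
as $H_1$. For the TAZRP the defects can be moved alone to any two distinct sites,
and the other particles can then be moved one at a time. We denote the
Perron--Frobenius eigenvalue of $H_0$ by $-\gamma(L,k)$.

\begin{lemma}\label{le:couple}
Let $T$ be the time at which two one-species processes with $k$ particles and
common clocks first agree. The maximum of ${\mathbb P}(T>t)$ over the initial
states lies between two positive multiples of $e^{-\gamma(L,k)t}$. Moreover
$\gap({\bf m})\ge\min_a\gamma(L,\ell_a)$.
\end{lemma}

\begin{proof}
Suppose the two configurations differ in the position of one particle. Give species
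$2$ to the $k-1$ common particles and species $1$ to the two discrepancies. By the
rules above this is the pair process with $\kappa=0$, and killing means agreement.
Any two configurations are linked by a finite chain of such pairs, which can all be
run with the same clocks. This is path coupling \cite{BD}, and it proves the first
claim.

An eigenfunction $f$ with eigenvalue $E\ne0$ is not constant, and
$e^{Et}(f(\sigma)-f(\sigma'))={\mathbb E}[f(\sigma_t)-f(\sigma'_t)]$. Under common
clocks $\sigma_t=\sigma_t'$ as soon as all $n$ projections agree. The second claim
follows.
\end{proof}

For $t_1,t_2\neq0$ we define a twisted generator $H_\kappa(t_1,t_2)$. The rate of
each transition is multiplied by $t_1^{a}t_2^{b}$, where $a$ and $b$ are the net
numbers of species $2$ particles and of defects that pass from site $L$ to site
$1$. The diagonal entries are unchanged.

\section{Bethe ansatz for the pair process}\label{sec:bethe}

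\subsection{Eigenfunctions}
List the particles from left to right, $1\le x_1\le\dots\le x_N\le L$, with defects
first within a site. Let $p_1<p_2$ be the indices of the defects. Given
$\xi_1,\dots,\xi_N\notin\{0,1\}$ and nonzero $u_1\ne u_2$, put
\begin{equation}\label{f}
\begin{split}
D(u_1,u_2)&=\det\Bigl[(1-\xi_i)^{-\epsilon x_j}\,\xi_i^{\,j}\,
(1-u_1\xi_i)^{\theta(j<p_1)}(1-u_2\xi_i)^{\theta(j<p_2)}\Bigr]_{i,j=1}^N,\\
f&=u_1^\kappa D(u_1,u_2)-u_2^\kappa D(u_2,u_1).
\end{split}
\end{equation}

\begin{proposition}\label{pr:bethe}
Suppose that $\prod_i(\xi-\xi_i)$ divides the numerator of
\begin{equation}\label{B1}
(-1)^{N-1}\xi^N(1-\xi)^{-\epsilon L}
-t_1\xi_1\cdots\xi_N\,(1-u_1\xi)(1-u_2\xi),
\end{equation}
and that
\begin{equation}\label{B2}
\prod_{i=1}^N(1-u_a\xi_i)=-\frac{t_2}{t_1}\Bigl(\frac{u_a}{u_{3-a}}\Bigr)^{\kappa}
\qquad(a=1,2).
\end{equation}
Then $f/\prod_{i<j}(\xi_j-\xi_i)$ is a nonzero eigenfunction of
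$H_\kappa(t_1,t_2)$ with eigenvalue $E=\sum_i\xi_i/(1-\xi_i)$.
\end{proposition}

\begin{proof}
Regard $f$ as a function of $x\in\Z^N$ and of the word of species. It satisfies the
free equation $\sum_j\bigl(f(x+\epsilon e_j)-f(x)\bigr)=Ef(x)$. We check two
boundary conditions.

Let $\Pi_jf$ be $f$ evaluated with the letters $21$ in positions $j,j+1$ replaced
by $12$. On the letters $12$ and $22$ set $\Pi_jf=f$, and on $11$ set
$\Pi_jf=\kappa f$. The first condition is
\begin{equation}\label{exch}
f|_{x_j=x_{j+1}=x}=(\Pi_jf)|_{x_j=x-\epsilon,\ x_{j+1}=x}.
\end{equation}
For $x_j=x_{j+1}$, columns $j$ and $j+1$ of a determinant in \eqref{f} have the form
$A\phi$ and $A\xi$. Here $\phi=1-u_a\xi$ if particle $j+1$ is the defect carrying
$u_a$, and $\phi=1$ otherwise. Replacing $x_j$ by $x_j-\epsilon$ multiplies column
$j$ by $1-\xi$. A column operation therefore proves \eqref{exch} for the letters
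$22$, $12$ and $21$. For the letters $11$ the two determinants combine into one,
with
\begin{equation}\label{phi}
\phi=u_1^\kappa(1-u_2\xi)-u_2^\kappa(1-u_1\xi)=(u_1-u_2)\,\xi^{1-\kappa},
\end{equation}
and \eqref{exch} holds again.

The second condition says that moving the first particle to the end of the list, at
position $x_1+L$, multiplies $f$ by $t_1$ if it has species $2$ and by $t_2$ if it is
a defect. Rewrite the new last column by \eqref{B1}. If $p_1>1$, the move multiplies
each determinant by $t_1$. If $p_1=1$, the new $D(u_2,u_1)$ equals the old
$D(u_1,u_2)$ times $t_1\prod_i(1-u_1\xi_i)$, and likewise with $u_1,u_2$
interchanged. Then \eqref{B2} gives the factor $t_2$. If some $\xi_i$ coincide,
division by the Vandermonde product replaces rows by derivatives, and the argument
is unchanged because of the divisibility assumption.

For the TASEP, \eqref{exch} turns a free hop onto an occupied site into the correct
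exchange, blocking or killing. For the TAZRP, repeated use of \eqref{exch} lets a
hopping particle carry along those listed before it in its site. Since
$\Pi_j^2=\Pi_j$, it also gives $f=\Pi_jf$ when $x_j=x_{j+1}$. This sorts the arrival
site, and gives zero if $\kappa=0$ and the defects meet. With the second condition,
the free equation becomes $H_\kappa(t_1,t_2)f=Ef$.

To see that the function is nonzero, take $(p_1,p_2)=(1,2)$. For the TASEP take
$x_j=j$ and put $z=\xi/(1-\xi)$. For the TAZRP take $x_1=\kappa-1$ and $x_j=0$ for
$j\ge2$, up to a translation, and put $z=\xi$. By \eqref{phi}, $f/(u_1-u_2)$ is the
determinant with columns $z,z^2,\dots,z^N$ if $\kappa=1$, and with columns
$z^2/(1+\epsilon z),z^2,\dots,z^N$ if $\kappa=0$. Each is the Vandermonde product
times a nonzero factor.
\end{proof}

\subsection{Polynomial form}
The equations of the two models look the same in a variable $v$ defined by
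\[
\xi=\frac{v}{1+v},\ \ M=L-N+2\quad(\text{TASEP}),\qquad
\xi=-v,\ \ M=L\quad(\text{TAZRP}).
\]
Put $K=N+M$, $\rho=N/K$, $\eta=\sqrt{\rho(1-\rho)/K}$ and $v=-\rho+\eta\zeta$. For
$\beta>0$ and $\im\lambda>0$ let
\[
G=1+\beta BF,\qquad B=(\zeta-\lambda)(\zeta-\bar\lambda),\qquad
F=\Bigl(\frac{-\rho}{v}\Bigr)^{N}\Bigl(\frac{1-\rho}{1+v}\Bigr)^{M}.
\]
Then $v^N(1+v)^MG$ is a monic polynomial of degree $K$ in $v$. A \emph{selection} is
a choice of $N$ of its zeros $v_1,\dots,v_N$, invariant under conjugation. We write
\[
q(v)=\prod_{i=1}^N(1-v_i/v),\qquad r(v)=G/q(v),\qquad v_\lambda=-\rho+\eta\lambda.
\]
All selections used below have $q(-1)>0$ and $r(0)>0$. Put $\varpi=q(-1)$ for the
TASEP and $\varpi=1$ for the TAZRP, and define
\begin{equation}\label{twist}
t_1=\varpi\,r(0),\qquad \tau+i\Phi=\log\bigl(q(v_\lambda)/\varpi\bigr).
\end{equation}
Let $\xi_i$ correspond to $v_i$, and let $u_1,u_2$ be the values of $1/\xi$ at
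$v_\lambda,\bar v_\lambda$.

\begin{corollary}\label{co:sel}
If $\Phi=\pi+\kappa\arg(u_1/u_2)$, then $E=\sum_i\xi_i/(1-\xi_i)$ is an eigenvalue of
$H_\kappa(t_1,t_1e^\tau)$. If $t_1=1$ and $\tau=0$, then $q(-1)=r(0)=1$.
\end{corollary}

\begin{proof}
In the variable $v$, the vanishing of \eqref{B1} reads
$v^N(1+v)^M=\text{const}\cdot B$. Comparison at $v=0$ shows that the constant agrees
with that in $G=0$ exactly when $t_1=\varpi r(0)$. Also
$\prod_i(1-u_1\xi_i)=q(v_\lambda)/\varpi$, which gives \eqref{B2}. Finally, multiplying
the equations \eqref{B1} at $\xi_1,\dots,\xi_N$ gives $q(-1)^L=t_1^Ne^{2\tau}$.
\end{proof}

\begin{example}
The same equations can be solved by hand for the TASEP with $k=1$ and $\kappa=0$,
where only the two defects are present. Take $1+v_{1,2}=e^{\pm i\pi/L}$ and
\[
G=1+\frac{(v-v_1)(v-v_2)+v^2}{v^2(1+v)^{L}}.
\]
Then $q(-1)=r(0)=1$ and $q(v_\lambda)=-1$. The eigenvalue $E=2\cos(\pi/L)-2$ is that
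of two independent walkers killed on meeting.
\end{example}

\section{Large system limit}\label{sec:limit}

\subsection{Contour integrals}
Let $\cC$ be an upward contour from infinity to infinity. Suppose that $v=0$ and the
selected zeros lie on its right, and that $-1$, $v_\lambda$, $\bar v_\lambda$ and the
other zeros lie on its left. Since $G$ has a pole of order $N$ at $v=0$, the function
$\log G$ has a branch on $\cC$ vanishing at both ends. Conversely, such a branch
forces the number of zeros on the right to be $N$. Put
$\cL[g]=\frac1{2\pi i}\int_\cC g\log G\,dv$. By Cauchy's formula,
\[
\log q(v')=\cL\Bigl[\frac1{v-v'}\Bigr]\quad(v'\text{ on the left}),\qquad
\log r(0)=\cL\Bigl[-\frac1v\Bigr].
\]
Hence $E=\cL[1]$ for the TASEP and $E=\cL[-(1+v)^{-2}]$ for the TAZRP. These
integrands differ by real combinations of $1/v$ and $1/(1+v)$ from
\[
g_E=\frac{(v+\rho)^2}{v(1+v)}\quad(\text{TASEP}),\qquad
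g_E=\frac{(v+\rho)^2}{(1-\rho)^2v(1+v)^2}\quad(\text{TAZRP}).
\]
Thus $E=\cL[g_E]$ whenever $q(-1)=r(0)=1$.

The limiting function is $G_\infty=1+\beta Be^{\zeta^2/2}$. A selection for $G_\infty$
is the set of its zeros to the right of a contour $\cC$ in the $\zeta$ plane. We
require that the selection is invariant under conjugation, that $\cC$ follows the
imaginary axis outside a bounded set and has $\lambda,\bar\lambda$ on its left, and
that $\log G_\infty$ has a branch on $\cC$ vanishing at both ends. Define
\begin{equation}\label{lim}
(\cT,\ \cE,\ \tau+i\Phi)=\frac1{2\pi i}\int_\cC
\Bigl(1,\ -\zeta^2,\ \frac1{\zeta-\lambda}\Bigr)\log G_\infty\,d\zeta .
\end{equation}
Along a path of selections, $\Phi$ is always continued continuously.

Locally, $(\beta,\lambda)$ are real coordinates on the space of selections. We must
also pass through a point where a selected zero $\zeta_+$, with $\im\zeta_+>0$,
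collides with an unselected one. There we use the coordinates $(\beta,\zeta_+)$. They
determine the real quadratic $\beta B$, through its leading coefficient and the
condition that $\zeta_+$ is a zero. Move $\cC$ so that $\zeta_+$ and $\bar\zeta_+$ are
on its left too. An integral $\frac1{2\pi i}\int\hat g'\log G_\infty\,d\zeta$ becomes
\[
-\frac1{2\pi i}\int_\cC\hat g\,d\log G_\infty+\hat g(\zeta_+)+\hat g(\bar\zeta_+),
\]
which is analytic across the collision. The same device applies to $G$.

\begin{lemma}\label{le:limit}
Near a selection for $G_\infty$, use either kind of coordinates and the same contour
to select zeros of $G$. In the large system limit the quantities
\[
\frac{\rho(1-\rho)^{\theta(\epsilon=1)}}{\eta}\log t_1,\qquad
\frac{\cL[g_E]}{\omega(L,k)},\qquad \tau,\qquad \Phi
\]
converge, together with their first derivatives, to the quantities in \eqref{lim}.
Moreover $u_1/u_2\to1$ in the same sense.
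\end{lemma}

\begin{proof}
Put $N_0=\min(N,M)$. We have $\eta/\min(\rho,1-\rho)\le N_0^{-1/2}\to0$, so
$F\to e^{\zeta^2/2}$ locally uniformly. On the axis $\zeta=is$,
\[
|F|^{-2}=\Bigl(1+\frac{(1-\rho)s^2}{N}\Bigr)^N\Bigl(1+\frac{\rho s^2}{M}\Bigr)^M
\ge\Bigl(1+\frac{s^2}{2N_0}\Bigr)^{N_0},
\]
and $|v|\ge\rho$, $|1+v|\ge1-\rho$. Dominated convergence therefore applies to all the
integrals. It gives $\log\varpi\to0$ and the stated limits. The factor in front of $\cE$
is $\eta^3/(\rho(1-\rho))$ for the TASEP and $\eta^3/(\rho(1-\rho)^4)$ for the TAZRP, and
both are asymptotic to $\omega(L,k)$. The estimates hold for complex values of the
coordinates as well, so the derivatives converge.
\end{proof}

\subsection{Symmetric family}
Take $\lambda=i\sqrt\mu$ and $\beta=\frac c2e^{\mu/2}$, with $\mu>0$ and $0<c\le e$. Then
\[
G_\infty=1-cye^{-y},\qquad y=-\tfrac12(\zeta^2+\mu).
\]
The nonreal solutions of $e^y=cy$ have the form $\vartheta\cot\vartheta+i\vartheta$ with
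$c=e^{\vartheta\cot\vartheta}(\sin\vartheta)/\vartheta$. The last expression decreases from
$e$ to $0$ on $(0,\pi)$, and from $\infty$ to $0$ on each interval $(2\pi j,2\pi j+\pi)$,
$j\ge1$. So there is a principal pair of solutions with $|\im y|<\pi$, which merge at $y=1$
when $c=e$. There is one further conjugate pair for each $j\ge1$, with $|\im y|>2\pi j$.

We parametrize by $\mu>0$ and $\vartheta\in(-\pi,\pi)$:
\[
y_0=\vartheta\cot\vartheta+i\vartheta,\qquad
c=e^{\vartheta\cot\vartheta}\,\frac{\sin\vartheta}{\vartheta},\qquad
\zeta_+=i\sqrt{\mu+2y_0}.
\]
Select $\zeta_+$, $\bar\zeta_+$ and all the nonprincipal zeros with $\re\zeta>0$. This is an
analytic family of selections, with a collision at $\vartheta=0$. Put
\[
I_j=\frac1{2\pi}\int_\R s^j\log G_\infty(is)\,ds,\qquad
\Phi_0=\frac{\sqrt\mu}{2\pi}\int_\R\frac{\log G_\infty(is)}{\mu-s^2}\,ds .
\]
For $\vartheta\le0$ the contour is the imaginary axis, and $(\cT,\cE,\Phi)=(I_0,I_2,\Phi_0)$.
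For $\vartheta\ge0$ write $\sqrt{\mu+2y_0}=s_1+i\delta$. The zeros $-\delta\pm is_1$ are now
selected in place of $\delta\pm is_1$, so
\begin{equation}\label{second}
\begin{gathered}
\cT=I_0-4\delta,\qquad \cE=I_2+\tfrac43\delta^3-4\delta s_1^2,\qquad \Phi=\Phi_0+\Phi_1,\\
\Phi_1=2\arg\frac{s_1+i\delta-\sqrt\mu}{s_1+i\delta+\sqrt\mu}
=2\vartheta-4\arg(\sqrt\mu+s_1+i\delta).
\end{gathered}
\end{equation}
On the whole family $\tau=0$.

For $\vartheta\neq0$ put $\av h=\frac1{2\pi i}\int_\cC\frac{c\,h\,d\zeta}{2(e^y-cy)}$.
Differentiating \eqref{lim} gives
\begin{equation}\label{der}
\partial_\mu\cT=\sqrt\mu\,\partial_\mu\Phi=\av{1-y},\qquad
c\,\partial_c\cT=-2\av y,\qquad c\,\partial_c\Phi=\sqrt\mu\,\av1 .
\end{equation}
For $\partial_\mu\Phi$ one first rescales $\zeta$ by $\sqrt\mu$. To leave the family, replace
$\lambda$ by $\lambda+a$ with $a$ real. After a shift of $\zeta$, this multiplies $G_\infty-1$
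by $e^{a\zeta+a^2/2}$. Odd functions have $\av h=0$, so at $a=0$
\begin{equation}\label{trans}
\partial_a\tau=\av{\zeta(\zeta+\lambda)}=\av{\zeta^2}=2\av{1-y}-(\mu+2)\av1 .
\end{equation}

\begin{lemma}\label{le:curve}
On the whole family $\partial_\mu\cT>0$ and $\partial_\mu\Phi>0$. For each $\vartheta$ there
is a unique $\mu(\vartheta)$ with $\Phi=\pi$. It is analytic in $\vartheta$ and tends to
$\infty$ as $\vartheta\to-\pi$.
\end{lemma}

\begin{proof}
With $t=(\mu-s^2)/2$ we have
\begin{equation}\label{split}
\pi I_0=\int_0^{\sqrt\mu}\log(1+cte^t)\,ds
+\int_0^\infty\frac{\log(1-cye^{-y})}{\sqrt{\mu+2y}}\,dy .
\end{equation}
Both terms have positive $\mu$-derivative, and so has $-4\delta$ when $\vartheta>0$. With
\eqref{der} this proves the first claim. Next, $\Phi\to0$ as $\mu\to0$ and $\Phi\to\infty$
as $\mu\to\infty$. Finally $\Phi_0\to0$ as $c\to0$, uniformly for bounded $\mu$.
\end{proof}

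\subsection{The constant $\gamma_*$}\label{ss:const}
Let $\vartheta_1=1.3372\ldots$ be the positive value of $\vartheta$ at which $c=1$. There
$y_0=0.3181\ldots+i\vartheta_1$.

\begin{proposition}\label{pr:const}
The equations $\Phi=\pi$, $\cT=0$ have exactly one solution with $\mu>0$ and
$0<\vartheta<\vartheta_1$. At this point the Jacobian of $(\Phi,\cT,\tau)$ with respect to the
three real coordinates $(\beta,\lambda)$ is nonzero.
\end{proposition}

\begin{proof}
Comparison of Taylor coefficients gives, for $t\ge0$,
\begin{equation}\label{elem}
t\le\log(1+te^t)\le\tfrac32t,\qquad \log(1+ete^t)\le et .
\end{equation}
The integrals of $-\log(1-ye^{1-y})$ over $y>0$ against $dy$ and against $dy/y$ are both equal
to $Z=\sum_{j\ge1}e^jj!\,j^{-j-2}\le e\sum_jj^{-3/2}<7.11$. Hence \eqref{split} yields
\begin{equation}\label{I0}
I_0\ge\frac{\mu^2/3-Z}{\pi\sqrt\mu}\qquad(1\le c\le e).
\end{equation}

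At $\vartheta=0$ and $\mu=4.62$ we get $\cT>0$ and $\Phi\le(e\mu+Z)/2\pi<\pi$. By Lemma
\ref{le:curve}, $\cT>0$ at $(\mu(0),0)$.

Now take $\vartheta=\vartheta_1$ and $\mu=5.4$. Then $\Phi_1\ge2\vartheta_1(1-1/\mu)>2.17$,
because $\arg(1+\sqrt{1+z})\le\frac14\im z$ for $z$ in the first quadrant. The parts of $\Phi_0$
with $y<0$ and with $y>0$ give
\[
\Phi_0\ge\frac{\mu}{2\pi}+\frac{\sqrt\mu}{2\pi}\int_0^\infty\frac{e^{-y}\,dy}{\sqrt{\mu+2y}}
\ge\frac1{2\pi}\Bigl(\mu+\sqrt{\frac\mu{\mu+2}}\Bigr)>0.99 .
\]
So $\Phi>\pi$. Also $I_0\le\mu^{3/2}/2\pi<2$ and $4\delta>2.1$, so $\cT<0$. By Lemma
\ref{le:curve}, $\cT<0$ at $(\mu(\vartheta_1),\vartheta_1)$. Thus a solution exists.

We claim that $\av1<0$ at every solution. Since $\re y_0>0$, we have $s_1>\sqrt\mu$ and
$\delta=\vartheta/s_1<\vartheta_1/\sqrt\mu$. So $I_0=4\delta$ and \eqref{I0} give $\mu<8.5$.
Close $\cC$ to the right along large arcs that avoid the zeros. Then $\av1$ is the sum of
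$1/(2(y-1)\zeta)$ over the selected zeros. The nonprincipal ones contribute in absolute value at
most
\[
\sum_{j\ge1}\frac1{2\pi j\sqrt{4\pi j}}<0.118 .
\]
The principal pair contributes $-\re\frac1{z_1z_2}$, where
$z_1=\vartheta+i(1-\vartheta\cot\vartheta)$ and $z_2=\sqrt{\mu+2y_0}$. We have $|z_1|\le1.502$,
$0\le\arg z_1\le0.472$ and $|y_0|\le1.375$. For $\mu\le2$ we have $|z_2|\le2.18$ and
$0\le\arg z_2\le0.669$. For $2\le\mu\le8.5$ we have $|z_2|\le3.355$ and $0\le\arg z_2\le0.397$.
In both cases $\re\frac1{z_1z_2}>0.126$, which proves the claim.

By \eqref{trans} and Lemma \ref{le:curve} it follows that $\av{\zeta^2}>0$. By \eqref{der}, along
the curve $\Phi=\pi$ we have $c\,d\cT/dc=\av{\zeta^2}$. So $\cT$ crosses every zero in the same
direction, and the solution is unique. Since $\tau$ vanishes on the family, the Jacobian with
respect to $(\mu,\log c,a)$ is $\mu^{-1/2}\av{1-y}\av{\zeta^2}^2\ne0$.
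\end{proof}

We define $\gamma_*=-\cE$ at this solution. Using $I_0=4\delta$ and
$s_1^2=\mu+2\re y_0+\delta^2$, we find
\begin{equation}\label{gamma}
\gamma_*=\frac1{2\pi}\int_\R(\mu-s^2)\log G_\infty(is)\,ds+8\delta\re y_0+\frac83\delta^3 .
\end{equation}
Every term is positive. Numerical quadrature gives $\mu\approx4.74$, $c\approx1.67$ and
$\gamma_*\approx9.80$. These three approximate values are not used in any proof.

\begin{proposition}[Slow eigenvalue]\label{pr:slow}
For $\kappa=0,1$ and large systems, $H_\kappa$ has a real eigenvalue
$-(\gamma_*+o(1))\,\omega(L,k)$. It comes from a selection that converges to the solution in
Proposition \ref{pr:const}.
\end{proposition}

\begin{proof}
By Lemma \ref{le:limit}, Proposition \ref{pr:const} and the inverse function theorem, the equations
$\Phi=\pi+\kappa\arg(u_1/u_2)$, $\tau=0$ and $t_1=1$ have a solution converging to that point.
Corollary \ref{co:sel} gives the eigenvalue $E=\cL[g_E]$.
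\end{proof}

\section{Leading eigenvalue}\label{sec:PF}

\subsection{Continuation to a positive eigenvector}

\begin{proposition}\label{pr:PF}
For large systems, the eigenvalue of $H_0$ in Proposition \ref{pr:slow} is $-\gamma(L,k)$.
\end{proposition}

\begin{proof}
Consider a continuous path of selections for $G$ with $\Phi=\pi$. By Corollary \ref{co:sel}, $E$ is
an eigenvalue of $H_0(t_1,t_2)$ along it, where $t_1,t_2>0$ vary continuously. The
Perron--Frobenius eigenvalue is simple and continuous. So the set of points where it equals $E$ is
open and closed. It suffices to join our selection by such a path to one with a positive
eigenfunction.

\emph{Step 1: a path in the limit.}
Start at the solution of Proposition \ref{pr:const} and follow the curve $\mu(\vartheta)$ down to a
value $\vartheta<0$ at which $\mu$ is large. There the contour is the imaginary axis. Now keep $\mu$
fixed and let $\lambda=\sqrt\mu\,e^{i\psi}$ with $\pi/2\le\psi\le3\pi/4$. Write
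$\beta=\frac c2e^{\mu/2}$ as before. On the axis $\re B=\mu-s^2$, so $\re G_\infty>0$ for $c<e$. In
this range
\[
\Phi=\frac{\im\lambda}{2\pi}\int_\R\frac{\log G_\infty}{B}\,ds,\qquad
\partial_\beta\Phi=\frac{\im\lambda}{2\pi}\int_\R e^{-s^2/2}\,\re\frac1{G_\infty}\,ds>0 .
\]
For $|s|\le\sqrt\mu/2$ we have $\re B\ge\frac34\mu$ and $|B|\le\frac94\mu$. Integrating the second
formula over these $s$ and over $0\le c\le1$ shows that $\Phi$ at $c=1$ exceeds a fixed positive
multiple of $\mu$, for large $\mu$. Hence for each $\psi$ there is a unique $c<1$ with $\Phi=\pi$.
This continues the path to $\lambda=a(-1+i)$, where $a=\sqrt{\mu/2}$. We fix $\mu$ so large that
$a\ge4$.

The gradient of $\Phi$ is nonzero along this compact path. By Lemma \ref{le:limit}, for large systems
the level set $\Phi=\pi$ for $G$ is a connected graph in each of finitely many overlapping coordinate
boxes covering the path. It therefore contains a path from our selection to one with
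$\lambda=a(-1+i)$.

\emph{Step 2: a contour that serves for all $\beta$.}
Let $\lambda=-a+iY$ with $0\le Y\le a$. For $\zeta=x+is$ with $-1\le x\le0$ and $s>0$,
\[
\arg(Be^{\zeta^2/2})=xs+\arctan\frac{s-Y}{x+a}+\arctan\frac{s+Y}{x+a}.
\]
This is negative at $x=-1$, positive at $x=0$, and has positive $x$-derivative. So the steepest descent
path of $Be^{\zeta^2/2}$ from its critical point in $(-1,0)$ goes up to infinity inside this strip.

For large systems, the steepest descent path of $BF$ follows it up to any fixed height. We may assume
that it has then left the square $|\re\zeta|,|\im\zeta|\le3a$, and that $|BF|$ has become smaller than
its minimum on the boundary of this square. The path cannot return to the square. Apart from its poles
and infinity, $BF$ has three critical points, the roots of a cubic, and by Rouch\'e's theorem they lie
in the square. So do $\lambda$ and $\bar\lambda$. Hence the path continues to infinity in the upper half
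plane.

Let $\cC^+$ be this path and let $\cC$ be its union with its mirror image. On $\cC$ we have $G>1$ for
every $\beta>0$. Thus $\cC$ defines a selection for all $\beta$, continuous in $(\beta,Y)$. At the
endpoint of Step 1 it agrees with the selection used there: as $\beta$ decreases to $0$, no zero crosses
either contour, and both select the $N$ zeros that tend to $v=0$. Integration by parts and symmetry give
\[
\Phi=\frac1{2\pi}\int_{\cC^+}\log\Bigl|\frac{\zeta-\bar\lambda}{\zeta-\lambda}\Bigr|\;
\frac{\beta\,|d(BF)|}{1+\beta BF}.
\]
So $\Phi$ vanishes for $Y=0$, and is strictly increasing in $\beta$ for $Y>0$.

\emph{Step 3: the end of the path.}
Fix the system and let $\beta\to\infty$. Two zeros of $G$ tend to $v_\lambda$ and $\bar v_\lambda$, and
they are not selected. The others tend to infinity, with $v^{K-2}$ asymptotic to a positive multiple of
$(-1)^{N-1}\beta$. Exactly $N$ of them lie to the right of $\cC$. Hence
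\begin{equation}\label{far}
v_j\sim R\exp\frac{i\pi(2j-N-1)}{K-2}\quad(1\le j\le N),\qquad R\to\infty .
\end{equation}
It follows that $\Phi$ increases to $N(\pi-\arg v_\lambda)$. As $Y$ decreases from $a$, the equation
$\Phi=\pi$ therefore has a unique continuous solution $\beta(Y)$ until $\arg v_\lambda$ reaches
$\pi-\pi/N$, and $\beta(Y)\to\infty$ there.

In this limit \eqref{f} is asymptotic, on each configuration, to a common constant times
\[
|v_\lambda|^{-p_1-p_2}\,\sin\frac{\pi(p_2-p_1)}N\;\det\bigl[v_i^{\,n_j}\bigr].
\]
Here $n_j=x_j$ for the TASEP, and $n_j=x_j+j+\theta(j<p_1)+\theta(j<p_2)$ for the TAZRP. In the latter
case each defect is listed first in its site, because $\kappa=0$. So in both cases
$n_1<\dots<n_N<n_1+K-2$. By \eqref{far} and the Vandermonde formula, the determinant is asymptotic to a
common constant times
\[
R^{\sum_jn_j}\prod_{j<l}\sin\frac{\pi(n_l-n_j)}{K-2}>0 .
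\]
Thus near the end of the path a multiple of $f$ has positive real part on every configuration. Since $E$
and $H_0(t_1,t_2)$ are real, this real part is a positive eigenfunction.
\end{proof}

\subsection{Coalescence rate and spectral gap}
We can now state the main result.

\begin{theorem}[Coalescence rate and spectral gap]\label{th:main}
For both the TAZRP and the TASEP, in the large system limit,
\[
\gamma(L,k)=(\gamma_*+o(1))\,\omega(L,k).
\]
Let $L$ and ${\bf m}$ vary, with no restriction on $n$, so that $\ell_n\to\infty$ and either
$L\to\infty$ (TAZRP) or $L-\ell_1\to\infty$ (TASEP). Then
\[
\gap({\bf m})\ge(\gamma_*+o(1))\min_a\omega(L,\ell_a).
\]
Equality holds if the minimum is attained at an $\ell_a$ with $|\ell_a-\ell_b|=2$ for some $b$.
\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{pr:slow} and \ref{pr:PF}. It holds along every
sequence in the large system limit, hence uniformly for $k\in\{\ell_1,\dots,\ell_n\}$. Lemma
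\ref{le:couple} then gives the lower bound. If $\{\ell_a,\ell_b\}=\{k-1,k+1\}$, the spectrum of the sector
${\bf m}$ contains that of $H_1$. Proposition \ref{pr:slow} with $\kappa=1$ gives the matching upper bound.
\end{proof}

\begin{example}
For the $n$-TAZRP with $m_{n-1}=2$, or with $m_{n-1}=m_{n-2}=1$, and with $m_n/L\to\varrho>0$,
\[
\gap({\bf m})\sim\gamma_*\sqrt{\varrho(1+\varrho)}\;L^{-3/2},
\]
whatever the other multiplicities are. For the $n$-TASEP with ${\bf m}=(1,\dots,1,m_n)$ and $n\ge3$, suppose
that $\ell_n/L\to\varrho_-$ and $\ell_1/L\to\varrho_+$, both in $(0,1)$. Then
\[
\gap({\bf m})\sim\gamma_*\min_\pm\sqrt{\varrho_\pm(1-\varrho_\pm)}\;L^{-3/2}.
\]
\end{example}

\section{Comparison with one-species sectors}\label{sec:one}

The value $9.80$ lies well below $13.018$. To turn this observation into a proof, we bound $\gamma_*$ from
above and the whole one-species spectrum from the other side.

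\subsection{Upper bound for $\gamma_*$}

\begin{proposition}\label{pr:upper}
$\gamma_*<12.2$.
\end{proposition}

\begin{proof}
Put $J(\mu,c)=\frac1{2\pi}\int_\R\Li_2(cye^{-y})\,ds$ with $y=(s^2-\mu)/2$. Integration by parts gives
$J=2I_0-2\sqrt\mu\,\Phi_0-I_2$. By \eqref{second} and the equations $\Phi=\pi$, $\cT=0$,
\[
\gamma_*=2\pi\sqrt\mu+J+J_1,\qquad
J_1=-8\delta-2\sqrt\mu\,\Phi_1-\tfrac43\re(\delta+is_1)^3 .
\]
Fix $\mu$ and let $c$ vary, with $\vartheta\ge0$. The zero $\zeta=\delta+is_1$ satisfies
$d\log c=-\zeta\bigl(1+\frac2{\zeta^2+\mu}\bigr)d\zeta$, and
$d\Phi_1=-4\sqrt\mu\,\re\frac{d\zeta}{\zeta^2+\mu}$. Hence $dJ_1=4\delta\,d\log c$. Since $J_1=0$ at $c=e$, we
get $J_1\le0$.

Next, $c\,\partial_cJ=-I_0$. The function $I_0$ is concave in $c$, vanishes at $c=0$, and is positive at the
solution. Hence $J(\mu,c)\le J(\mu,1)$ at the solution. By \eqref{elem},
\[
-\Li_2(-te^t)=\int_0^t\Bigl(1+\frac1x\Bigr)\log(1+xe^x)\,dx\ge t+\frac{t^2}2 .
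\]
Also $\Li_2(x)\le1.12\,x$ for $0\le x\le1/e$. Using these for $y<0$ and $y>0$ respectively, and writing
$x=\sqrt\mu$, we obtain
\[
\gamma_*\le2\pi x-\frac{x^3}{3\pi}-\frac{x^5}{15\pi}+\min\Bigl(0.224,\ \frac{0.357}x\Bigr).
\]
The polynomial is below $11.1$ for $x\le2$. Its maximum, attained at $x^4+3x^2=6\pi^2$, is below $11.98$.
\end{proof}

\subsection{One-species spectrum}

\begin{proposition}\label{pr:one}
Let $L$ be even and $k=L/2\pm1$. For large $L$, every nonzero eigenvalue $E$ of the one-species TASEP with $k$
particles satisfies $2L^{3/2}\re E<-12.25$.
\end{proposition}

\begin{proof}
\emph{Step 1: every eigenvalue has Bethe form.}
We claim that for twist $t\neq0$ each eigenvalue is $v_1+\dots+v_k$, where $\prod_j(v-v_j)$ divides
$v^k(1+v)^{L-k}-b$ and
\begin{equation}\label{one}
b\prod_j(1+v_j)=(-1)^{k-1}t\prod_jv_j,\qquad\prod_j(1+v_j)^L=t^k .
\end{equation}
The eigenfunctions are $\det[(1-\xi_i)^{-x_j}\xi_i^{\,j}]$, as in Proposition \ref{pr:bethe}. For large $t$, the
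implicit function theorem gives a solution with $b\sim(-1)^{k-1}t$ for each $k$-subset of the $L$ zeros. After
rescaling, these eigenfunctions converge to the $k\times k$ minors of an invertible Vandermonde matrix. So they
form a basis, and the claim holds for large $t$.

The algebraic set of solutions is proper over $t\ne0$, because $b\to\infty$ would send every $v_j$ to infinity.
Its image in the $(t,E)$ plane is therefore algebraic. It contains the spectral curve for large $t$, and hence
for all $t\neq0$. Now set $t=1$. If $b=0$, then $E=0$. So we assume $b\ne0$.

\emph{Step 2: compactness.}
Suppose that $2L^{3/2}\re E\ge-12.25$ along a sequence $L\to\infty$. Put $z=2v+1$ and rescale $b$ so that the
$v_j$ are zeros of $G=1-b(1-z)^{-k}(1+z)^{k-L}$. Write $b=e^{\nu+i\alpha}$ with $-\pi<\alpha\le\pi$, and put
$R=e^{2\nu/L}$. Some $|1+v_j|$ is at most $1$ by \eqref{one}, so $R\le16$.

Call a zero \emph{misplaced} if it is selected with $\re z<0$, or unselected with $\re z>0$. For each zero put
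$d=\bigl|\log|\xi|\bigr|$. Jensen's formula on $|\xi|=1$ with \eqref{one}, and the formula
$\int_\R\log\bigl|\frac{ix-z}{ix-1}\bigr|\,dx=\pi(|\re z|-1)$, give
\begin{equation}\label{jensen}
\sum d=\frac1\pi\int_\R\frac{\log|G(ix)|}{1+x^2}\,dx,\qquad
2\re E=\frac1{2\pi}\int_\R\log|G(ix)|\,dx-\sum|\re z| .
\end{equation}
Here and below, sums run over the misplaced zeros. Every zero satisfies
\begin{equation}\label{oval}
|z^2-1|=Re^{\pm2d/L},\qquad|\re z|=\tfrac12|z^2-1|\sinh d .
\end{equation}

Let $\nu\ge1$, and let $C,C'$ denote positive absolute constants. By \eqref{oval},
$|\re z|\ge\frac12Rd\,(1-CL^{-2})$, and by \eqref{jensen}, $\sum d\le\nu+1$. Combining the two formulas in
\eqref{jensen} gives
\[
2\re E\le\frac1{2\pi}\int_\R(1-e^{h})\log|G(ix)|\,dx+\frac{C\nu}{L^2},\qquad h=\log\frac R{1+x^2}.
\]
On the axis $|G-1|=e^{Lh/2}$. Where $h>0$, the integrand is therefore at most $-Lh^2/2+C/L$. Where $h<0$, it is
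at most $CL^{-1}e^{Lh/4}$. Since $R-1$ is comparable to $\nu/L$, we obtain
$2L^{3/2}\re E\le-C'\nu^{5/2}+C\nu$. Thus $\nu$ is bounded above.

Now \eqref{jensen} gives $\sum d=O(L^{-1/2})$, and \eqref{oval} puts all misplaced zeros in a region
$z=O(L^{-1/2})$. Set $\zeta=\sqrt L\,z$ and pass to a subsequence along which $b$ and the selection converge.
The estimates of Lemma \ref{le:limit} apply, with $G_\infty=1-be^{\zeta^2/2}$, and $t=q(-1)r(0)$ as in
\eqref{twist}. If $b\to0$, there are no misplaced zeros, and $\log t$ is asymptotic to a nonzero multiple of
$bL^{-1/2}$. This contradicts $t=1$. So the limit $b$ is nonzero. Since $|q(-1)|=|r(0)|=1$, we have
$\re E=\re\cL[g_E]$. Hence $2L^{3/2}\re E\to\re\cE$, where
\begin{equation}\label{onelim}
I_0=\sum\zeta,\qquad \cE=I_2+\tfrac13\sum\zeta^3 .
\end{equation}
In these sums each misplaced zero is represented by that one of $\pm\zeta$ which lies on the right. There are
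equally many misplaced zeros on the two sides. If $b\ge1$, we regard it as the limit $\alpha\downarrow0$, which
assigns the zeros on the axis to opposite sides.

\emph{Step 3: the misplaced zeros.}
The zeros of $G_\infty$ are $\pm\zeta_j$, where $\zeta_j=\delta_j+is_j$, $\delta_j\ge0$ and
\[
s_j^2-\delta_j^2=2\nu,\qquad\delta_js_j=2\pi j-\alpha\qquad(j\in\Z).
\]
Some zero is misplaced, because $I_0\neq0$. Indeed, either $\im\log G_\infty$ has constant sign on the axis and
does not vanish identically, or $\log G_\infty$ is real and has constant sign there.

The misplaced zeros cannot be just $\pm\zeta_0$, for then $I_0=2\zeta_0$. If $\nu\ge0.2$, put
$\sigma=\sqrt{2\nu}$. Then
\[
|\im I_0|\le\sigma+\frac1\pi\int_\sigma^\infty\arcsin\bigl(e^{(\sigma^2-s^2)/2}\bigr)ds
\le\sigma+\sqrt{\pi/8}<2\sigma\le2|s_0| .
\]
If $\nu<0.2$, then $2\delta_0=\re I_0\le e^{0.2}/\sqrt{2\pi}<0.49$. Since
$\delta_0^2=\sqrt{\nu^2+\alpha^2}-\nu$, this gives $|\alpha|<0.27$. But then $|G_\infty|<1$ on the axis, so
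$\re I_0<0$, a contradiction.

In all remaining cases $\sum\delta_j|s_j|\ge2\pi$. Put $S_1=\sum\delta_j=\re I_0$ and $S_3=\sum\delta_j^3$. The
Cauchy--Schwarz inequality and \eqref{onelim} give
\begin{equation}\label{CS}
S_3+2\nu S_1\ge\frac{4\pi^2}{S_1},\qquad -\re\cE=2\nu S_1+\tfrac23S_3-\re I_2 .
\end{equation}

\emph{Step 4: the bound $-\re\cE>12.26$.}
If $\nu\le0$, then $S_1\le0.4$, $\re I_2\le0.4$ and $-2\nu\le S_1^2$, and \eqref{CS} gives $-\re\cE>60$. So let
$2\nu=\sigma^2>0$ and put $y=(s^2-\sigma^2)/2$. On the axis,
\[
\log(1-e^{-|y|})\le\log|G_\infty|-\max(-y,0)\le\log(1+e^{-|y|}),
\]
and for $s\ge0$ we have $|y|\ge\sigma(\sigma-s)/2$ and $y\ge\sigma(s-\sigma)$. Therefore
\begin{equation}\label{S1}
\frac{\sigma^3}{3\pi}-\frac\pi{2\sigma}\le S_1\le\frac1{2\pi}\int_\R\log(1+e^{-y})\,ds
\le\frac{\sigma^3}{3\pi}+\frac3{\pi\sigma}.
\end{equation}
Likewise $\re I_2\le U(\sigma):=\frac1{2\pi}\int_\R s^2\log(1+e^{-y})\,ds$. The function $U$ is convex in
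$\sigma^2$, and $U(0)\le0.4$. Changing to the variable $y$ and pairing $y$ with $-y$, by concavity of
$s=\sqrt{\sigma^2+2y}$, gives
\[
U(\sigma)\le\frac{\sigma^5}{15\pi}+\frac{\pi\sigma}6+0.001\qquad(\sigma\ge2.5).
\]
The last term covers the range $y>3\sigma^2/2$. By \eqref{CS},
\begin{equation}\label{AM}
-\re\cE+U(\sigma)\ge\max\Bigl(\sigma^2S_1,\ \frac{8\pi^2}{3S_1}+\frac{\sigma^2S_1}3\Bigr)\ge2\pi\sigma .
\end{equation}
The last inequality follows by distinguishing $S_1\ge2\pi/\sigma$ from $S_1\le2\pi/\sigma$. There are three ranges.

For $\sigma\le2.5$, the integral in \eqref{S1} is at most its value at $\sigma=2.5$, so $S_1\le2.04$. By convexity
$U\le0.4+0.48\sigma^2$. The second entry of the maximum in \eqref{AM} is at least $12.9+0.68\sigma^2$. Hence
$-\re\cE\ge12.5$.

For $2.5\le\sigma\le2.94$ we get $-\re\cE\ge\frac{11\pi}6\sigma-\frac{\sigma^5}{15\pi}-0.001$. This concave
function exceeds $12.26$ at both endpoints.

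For $\sigma\ge2.94$, the first entry of the maximum and \eqref{S1} give
$-\re\cE\ge\frac{4\sigma^5}{15\pi}-\frac{2\pi}3\sigma-0.001>12.4$.

This contradicts the assumption made in Step 2.
\end{proof}

\subsection{The slowest mode is not inherited}

\begin{theorem}[Counterexample to the conjecture of \cite{AKSS}]\label{th:counter}
Let $L$ be even, and consider the $2$-TASEP with two second class particles, $L/2-1$ first class particles and
$L/2-1$ holes. Let $g_L$ be its spectral gap, and let $g_L'$ be the smaller of the gaps of its two one-species
projections. Then
\[
\lim_{L\to\infty}2L^{3/2}g_L=\gamma_*<12.2,\qquad\liminf_{L\to\infty}2L^{3/2}g_L'\ge12.25 .
\]
In particular, for all large even $L$ the eigenvalue that gives the gap belongs to neither one-species sector.
\end{theorem}

\begin{proof}
The projections have $L/2\pm1$ particles, and $\omega(L,L/2\pm1)\sim\frac12L^{-3/2}$. Combine Theorem
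\ref{th:main} with Propositions \ref{pr:upper} and \ref{pr:one}.
\end{proof}

Eigenvalues depend continuously on the rates. So for each such $L$ the conclusion also holds for the partially
asymmetric process with a sufficiently small backward rate.

\end{document}
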